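# Δ_CKM in the SMEFT at O(αα_s) and its interplay with EWPO

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-row CKM unitarity complements the Electroweak Precision Observables (EWPO) in constraining the Standard Model Effective Field Theory (SMEFT). We take the SMEFT prediction for $\Delta_{CKM}$ from one loop to two loops, obtaining the complete $\mathcal O(\alpha\alpha_s)$ term in closed form. The result covers all 27 CP-even, flavour-symmetric dimension-6 operators with at most two quark fields, including the ten operators of the tree-level EWPO fit. At one loop, $\Delta_{CKM}$ is independent of $C_{HWB}$ and vanishes along both blind directions of the EWPO. Both properties fail at two loops, where $C_{HG}$ also enters, although the new terms are numerically small. We then revisit the EWPO+$\Delta_{CKM}$ fits of Arun, Deka and Srivastava, and reproduce them only if the sign of $\Delta_{CKM}$ is reversed. With the measured sign, $\Delta_{CKM}$ raises the $\chi^2$ of their vectorlike-lepton scenario by about 20 instead of 0.8.

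## 1 Introduction

With no new resonance seen at the LHC, precision measurements are a main source of information on heavy New Physics. The SMEFT describes them through a common set of Wilson Coefficients (WCs). The EWPO and the unitarity test $\Delta_{CKM}=|V_{ud}|^2+|V_{us}|^2-1$ both rely on the Fermi constant and both reach per-mille precision, so they should be analysed together.

The tree-level expression for $\Delta_{CKM}$ was given in [1] and has been used in global analyses [2–4]. The general one-loop matching onto the low-energy theory (LEFT) is due to Dekens and Stoffer [5]. Arun, Deka and Srivastava [6] fitted the ten EWPO operators using a numerical one-loop formula for $\Delta_{CKM}$, and Ref. [7] studied the leading logarithms for general flavour. The two-loop SMEFT running is now known [8] and has been combined with one-loop matching for the EWPO [9]. To our knowledge, two-loop matching for $\Delta_{CKM}$ exists only in the Standard Model (SM), where Gorbahn, Moretti and Jäger obtained the $\mathcal O(\alpha\alpha_s)$ term [10].

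In this article we compute that order in the SMEFT, including the non-logarithmic terms. The result is Eqs. (22)–(25). Its two-loop part is new, while its one-loop part is a compact form of information contained in [5].

The method builds on Sirlin's use of current algebra [11] and on the $d$-dimensional operator product expansion of [10]. Our operators couple to quarks through currents that QCD conserves, so gluon exchange on a quark line reduces to two functions of one momentum. The remaining integrals are elementary. The only loop result taken from the literature is the SM top-quark correction to $G_F$ [12].

Section 2 fixes the operators and inputs, and section 3 reduces the diagrams to one-loop integrals. In section 4 we evaluate them and check the result. Section 5 treats the fits and section 6 concludes.

## 2 SMEFT contributions to charged-current processes

We use the Warsaw basis [13] with real, $U(3)^5$-symmetric WCs and work to first order in them. We keep only the top Yukawa coupling and neglect mixing with the third generation. The operators are listed in Table 1.

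| Class | Operators |
|---|---|
| Bosonic | $\mathcal O_H,\mathcal O_{H\Box},\mathcal O_{HD},\mathcal O_{HW},\mathcal O_{HB},\mathcal O_{HWB},\mathcal O_{HG},\mathcal O_W,\mathcal O_G$ |
| Higgs–doublet | $\mathcal O_{Hl_1},\mathcal O_{Hl_3},\mathcal O_{Hq_1},\mathcal O_{Hq_3}$ |
| Four doublets | $\mathcal O_{lq_1},\ \mathcal O_{lq_3},\ \mathcal O_{ll}=(\bar l_p\gamma_\mu l_r)(\bar l_r\gamma^\mu l_p),\ \mathcal O_{ll_1}=(\bar l_p\gamma_\mu l_p)(\bar l_r\gamma^\mu l_r)$ |
| Right-handed currents | $\mathcal O_{He},\mathcal O_{Hu},\mathcal O_{Hd},\mathcal O_{ee},\mathcal O_{le},\mathcal O_{eu},\mathcal O_{ed},\mathcal O_{lu},\mathcal O_{ld},\mathcal O_{qe}$ |

*Table 1: The 27 operators considered.*

The last class does not contribute at our order. Open fermion lines conserve chirality, and a closed loop on a neutral current cannot emit a single $W$.

Let $J_f^a=\bar\psi_f\gamma T^a\psi_f$ for a left-handed doublet, with $T^a=\tau^a/2$ and $T^0=1$. Let $\mathcal G_f$ be the LEFT coefficient of $J^1_f\cdot J^1_e$. Here $e$ is the electron doublet, $f=l$ is the muon doublet, and $f=q$ is $(u,\,V_{ud}d+V_{us}s)$. The CKM elements are extracted assuming SM radiative corrections, so

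$$\Delta_{CKM}=2\,\delta\ln(\mathcal G_q/\mathcal G_l),\tag{1}$$

where $\delta$ is the shift from the SM at fixed $\alpha$, $\alpha_s$, $G_F$ and $M_Z$. LEFT running and hadronic matrix elements cancel in (1).

We work in Euclidean space with $d=4-2\epsilon$, anticommuting $\gamma_5$ and $\overline{\rm MS}$ subtraction. The electroweak fields are in Landau gauge and are normalised so that $D=\partial+iW_aT^a+iYB$. We expand about the exact vacuum expectation value $v_0$, so tadpoles cancel and the Goldstone fields $\phi_a$ are massless. We write $v^2=1/(\sqrt2G_F)$, $s=\sin\theta_W$ and $c=\cos\theta_W$.

The vacuum values of $\mathcal O_{HW}$, $\mathcal O_{HB}$ and $\mathcal O_{HG}$ rescale the gauge couplings. The operator $\mathcal O_{HWB}$ adds $\frac\sigma2W_{3\,\mu\nu}B_{\mu\nu}$, with $\sigma=v^2C_{HWB}/(g_1g_2)$. Diagonalising gives $W_3=eA+g_Z\bar c^2Z$ and $B=eA-g_Z\bar s^2Z$, where $\bar c^2=1-\bar s^2$ and

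$$\frac1{g_2^2}=\frac{\bar s^2}{e^2}-\sigma,\quad \frac1{g_Z^2}=\frac{\bar s^2\bar c^2}{e^2}-\sigma,\quad M_W^2=\frac{g_2^2v_0^2}4,\quad M_Z^2=\frac{g_Z^2v_0^2}4\Big(1+\frac{v^2}2C_{HD}\Big).$$

We define

$$\begin{aligned}C_\Delta&=C_{Hq_3}-C_{Hl_3}-C_{lq_3}+C_{ll},& C_t&=C_{Hq_3}-C_{Hl_3}+C_{lq_3},\\ C_\mu&=2C_{Hl_3}-C_{ll},& C_M&=-\frac{s^2C_\mu+\frac12c^2C_{HD}+2sc\,C_{HWB}}{c^2-s^2}.\end{aligned}\tag{2}$$

At tree level $\delta\ln v_0^2=v^2C_\mu$, and therefore

$$\begin{aligned}\delta\ln M_W^2&=v^2C_M,&\delta\ln g_2^2&=v^2(C_M-C_\mu),\\ \delta\ln g_Z^2&=-v^2(C_\mu+\tfrac12C_{HD}),&\delta\bar s^2&=\tfrac12v^2(s^2C_\mu-\tfrac12c^2C_{HD}-C_M).\end{aligned}\tag{3}$$

A doublet couples to the bosons through $i\bar\psi_f\gamma\cdot\mathcal A_f\psi_f$, where $\mathcal A_f=\sum_{a=0}^3\mathcal A_f^aT^a$ and

$$\begin{aligned}\mathcal A_f^a&=W_a+C_{Hf_3}\mathcal J^a,&\mathcal J^a&=4\frac{\partial|DH|^2}{\partial W_a}=v_0^2(W_a-\delta_{a3}B)+2v_0\partial\phi_a+\dots,\\ \mathcal A_f^0&=eY_fA-g_Zz_fZ+\dots,& z_f&=\bar s^2Y_f+\tfrac12v^2C_{Hf_1}.\end{aligned}$$

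Here $Y_q=\frac16$ and $Y_l=-\frac12$. Let $d_X=1/(k^2+M_X^2)$ and $\xi_f=v_0^2C_{Hf_3}$. We denote the coefficients of $P_{\mu\nu}=\delta_{\mu\nu}-k_\mu k_\nu/k^2$ in the gauge propagators by $D_W=g_2^2d_W$, $D_{33}$, $D_{3B}$ and $D_{BB}$. The corresponding coefficients for $\langle\mathcal A_f\mathcal A_{f'}\rangle$ are

$$\begin{aligned}D_W^{ff'}&=(1+\xi_f+\xi_{f'})D_W,\qquad D_{33}^{ff'}=D_{33}+(\xi_f+\xi_{f'})g_2^2d_Z,\\ D_{00}^{ff'}&=e^2Y_fY_{f'}/k^2+g_Z^2z_fz_{f'}d_Z.\end{aligned}\tag{4}$$

The contact terms are $-4C_3^f\sum_{a=1}^3J_f^a\cdot J_e^a-C_1^fJ_f^0\cdot J_e^0$, with

$$(C_3^q,C_1^q)=(C_{lq_3},\,C_{lq_1}),\qquad (C_3^l,C_1^l)=(C_{ll},\,C_{ll}+2C_{ll_1}).$$

We have Fierz-rearranged $\mathcal O_{ll}$. This is allowed in the standard evanescent scheme [14], which we use in both effective theories:

$$E=\gamma_\mu\gamma_\rho\gamma_\nu\otimes\gamma_\mu\gamma_\rho\gamma_\nu-(16-4\epsilon)\,\gamma\otimes\gamma=\Gamma_{\mu\rho\nu}\otimes\Gamma_{\mu\rho\nu}-(6+2\epsilon)\,\gamma\otimes\gamma.\tag{5}$$

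Here $\Gamma$ is the antisymmetrised product, and left-handed projectors are implied.

## 3 Amplitudes at zero momentum

At zero external momenta all LEFT loops are scaleless. The bare $\mathcal G_f$ is therefore the SMEFT amplitude itself.

By colour conservation, the gluons in an $\mathcal O(\alpha\alpha_s)$ diagram attach either to the open quark line or to a closed quark loop. Light closed loops are scaleless. The top loop occurs in tadpoles, in the $W$ self-energy, and when the quark legs of $\mathcal O_{lq_3}$ are closed. The two-loop insertions of $\mathcal O_G$ are scaleless.

We abbreviate $\int=\int d^dk/(2\pi)^d$ (with the $\overline{\rm MS}$ scale factor), $\eta=(d-1)/d$, $\hat k=\gamma\cdot k$ and $\kappa=C_F\alpha_s/4\pi=\alpha_s/3\pi$.

### 3.1 QCD corrections on the quark line

To second order in $\mathcal A$, a fermion line contributes

$$i\bar\psi\Big[\gamma\cdot\mathcal A-\int\mathcal A_\mu(-k)\mathcal A_\nu(k)X_{\mu\nu}(k)\Big]\psi\tag{6}$$

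to the effective Lagrangian, with $X_{\mu\nu}=\gamma_\mu\hat k\gamma_\nu/k^2$ at tree level. The Ward identities $k_\nu X_{\mu\nu}=k_\nu X_{\nu\mu}=\gamma_\mu$ allow only transverse corrections:

$$k^2X_{\mu\nu}=k_\mu\gamma_\nu+k_\nu\gamma_\mu-\delta_{\mu\nu}\hat k-\delta_SP_{\mu\nu}\hat k+(1+\delta_A)\Gamma_{\mu\rho\nu}k_\rho.\tag{7}$$

The Appendix gives, through $\mathcal O(\epsilon)$,

$$\delta_S=-2\kappa(1+2\epsilon)(\mu^2/k^2)^\epsilon,\qquad\delta_A=-\kappa(7+9\epsilon)(\mu^2/k^2)^\epsilon.\tag{8}$$

These are $d$-dimensional versions of the corrections to the unpolarised Bjorken and Gross–Llewellyn Smith sum rules [15]. The function $\delta_A$ also appears in [10]. On a lepton line one sets $\kappa=0$.

### 3.2 The W vertex

We write the zero-momentum $W$ propagator as $4/[v_0^2(1+\Pi)]$. In the SM, $\Pi=\Pi_t+\Pi_H+\Pi_V$ is the sum of top, Higgs-sector and pure gauge loops.

Switch on a constant field $W_1=w$ and write the resulting amplitude as $iF_f\bar\psi\hat wT^1\psi$. The vertices that are linear in $w$ and contain a gauge fluctuation are

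$$\mathcal L_w=\Big(\frac{2W_3}{g_2^2}+\sigma B\Big)_\nu w\cdot\partial W_{2\nu}+\frac{v_0}2\,w\cdot(hW_1+B\phi_2).\tag{9}$$

The second term is needed only at SM order. The operator $\mathcal O_W$ is absent because $w$ has no field strength.

No antisymmetric tensor transverse to $k$ can be built from $w$ and $k$. The $\Gamma$ term of (7) thus drops out, and only commutators of generators survive. There are five contributions to $F_f$.

1. **One field on the line.** Since $\mathcal J^a$ is the Higgs-sector source of $W_a$, we have $\langle\mathcal J^1\rangle=v_0^2(1+\Pi_H)w$. This gives $1+\xi_f(1+\Pi_H)$.

2. **Two transverse fields.** Eq. (9) gives $\langle\mathcal A^3_\mu(-k)\mathcal A^2_\nu(k)\rangle=i\,w\cdot k\,\Phi_fP_{\mu\nu}$, with the opposite sign for $2\leftrightarrow3$. Here
$$\Phi_f=(1+\xi_f)\,d_W\big(2D_{33}+g_2^2\sigma D_{3B}+2\xi_fg_2^2d_Z\big).$$
Inserting this in (6) gives $\eta\int(1+\delta_S)\Phi_f$.

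3. **One Goldstone field.** The same correlator contains $-i\xi_fD_{3B}P_{\mu\alpha}w_\alpha k_\nu/k^2$. By the Ward identity this gives $\eta\,\xi_f\int D_{3B}/k^2$, with no QCD correction.

4. **The field $w$ attached to the line.** Inserting it between the two boson vertices replaces $X$ by $w\cdot\partial_kX$. By the abelian Ward identity, each outside insertion together with its wave-function factor is $-\frac12$ of this. The group factor is
$$\sum_{b,c}D^{ff}_{bc}\big(T^bT^1T^c-\tfrac12\{T^1,T^bT^c\}\big)=-\tfrac12(D_W^{ff}+D_{33}^{ff})T^1.$$
The angular average of $P_{\mu\nu}\,w\cdot\partial_kX_{\mu\nu}$ is $2\eta[\epsilon-(1-2\epsilon)\delta_S]\hat w/k^2$. The contribution is therefore $(1+\xi_f)\mathcal V_f$, with
$$\mathcal V_f=\eta\int[\epsilon-(1-2\epsilon)\delta_S]\,(D_W^{ff}+D_{33}^{ff})/k^2.$$

5. **The operator $\mathcal O_{HG}$.** In a Higgs background it multiplies the transverse quark vertex by $1-4vC_{HG}\,h\,\delta_S$, as shown in the Appendix. This is contracted with $\langle hW_{1\mu}\rangle=-\frac v2d_hD_WP_{\mu\alpha}w_\alpha$.

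Their sum is

$$F_f=(1+\xi_f)(1+\mathcal V_f)+\xi_f\Pi_H+\eta\int\Big[(1+\delta_S)\Phi_f+\xi_f\frac{D_{3B}}{k^2}+2\delta_Sv^2C_{HG}D_Wd_h\Big].\tag{10}$$

In addition, the third-generation quark current has $i\langle J^1\rangle=v^2\Pi_tw/4$. Closing the quark legs of $\mathcal O_{lq_3}$ therefore adds $v^2C_{lq_3}\Pi_t$ to $F_l$.

### 3.3 Boxes and contact terms

In two-boson exchange each line supplies $T^bT^cX_{\mu\nu}(k)+T^cT^bX_{\nu\mu}(-k)$. The product has weight $-\frac12$, where the sign comes from reversing $k$ on one line.

The structure $T^1\otimes T^1$ arises in two ways. The commutator $[T^2,T^3]$ comes with the symmetric part of (7), and the anticommutator $\{T^1,T^0\}$ comes with its $\Gamma$ part. Mixed contractions vanish. Relative to tree-level $W$ exchange,

$$\mathcal B_f=\frac{M_W^2}{g_2^2}\int\frac{D_W^{fl}}{k^2}\Big[\eta(1+\delta_S)D_{33}^{fl}-\Omega D_{00}^{fl}\Big],\qquad\Omega=\frac4d\big[(6+2\epsilon)(1+\delta_A)+24\kappa\big].\tag{11}$$

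The term $24\kappa$ accounts for the finite renormalisation of $E$. A current with $n$ antisymmetrised Dirac matrices has the QCD vertex pole $\kappa(d-2n)^2/(d\epsilon)$. The values for $n=3$ and $n=1$ differ by $4\kappa$, so $E$ requires the counterterm $-24\kappa\,\gamma\otimes\gamma$, in agreement with [10]. The renormalised physical coefficient then receives $24\kappa$ times the finite one-loop coefficient of $E$.

A contact term acts like a propagator $-4C_3^f\delta_{\mu\nu}$ or $-C_1^f\delta_{\mu\nu}$. Its longitudinal part changes $1+\delta_S$ in (11) to $2+\delta_S$. The contact contribution is thus

$$\begin{aligned}K_f={}&-v_0^2C_3^f\Big\{1+\Pi+\mathcal V_f+\mathcal V_l+\int\frac{\eta(2+\delta_S)(D_W+D_{33})-\Omega Y_fY_lD_{BB}}{k^2}\Big\}\\&+\frac{v_0^2}4C_1^f\int\frac{\Omega D_W}{k^2},\end{aligned}\tag{12}$$

and the full coefficient is

$$\mathcal G_f=\frac{4}{v_0^2(1+\Pi)}\,\big[F_fF_l+\mathcal B_f+K_f\big].\tag{13}$$

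The prefactor cancels in (1), together with all its dimension-6 corrections.

### 3.4 Integrals

Define

$$L_X=\ln\frac{M_X^2}{\mu^2},\qquad L=L_Z-L_W,\qquad L_{XY}=\frac{M_X^2L_X-M_Y^2L_Y}{M_X^2-M_Y^2}.$$

Partial fractions reduce every term to

$$16\pi^2\int\frac{d_X}{k^2}=\frac1\epsilon+1-L_X,\qquad16\pi^2\int\Big(\frac{\mu^2}{k^2}\Big)^\epsilon\frac{d_X}{k^2}=\frac1{2\epsilon}+\frac12-L_X.$$

With (8) and (11), this gives

$$\begin{aligned}16\pi^2\eta\int d_Xd_Y&=\tfrac34b_{XY},&b_{XY}&=\tfrac1\epsilon+\tfrac56-L_{XY},\\ 16\pi^2\eta\int\delta_Sd_Xd_Y&=-\tfrac32\kappa\,j_{XY},&j_{XY}&=\tfrac1{2\epsilon}+\tfrac{17}{12}-L_{XY},\\ 16\pi^2\int\Omega\,d_Xd_Y&=6(R_{XY}+\kappa N_{XY}),&R_{XY}&=b_{XY}+1,\quad N_{XY}=\tfrac1{2\epsilon}-\tfrac{59}{12}+3L_{XY}.\end{aligned}\tag{14}$$

A single subscript means $M_Y=0$, and the integrals vanish if both masses are zero. We write $R^q_X=R_X+\kappa N_X$ and $R^l_X=R_X$.

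After $y_t$ is renormalised, all remaining counterterms are pure poles multiplying tree amplitudes. The $\overline{\rm MS}$ result therefore follows by dropping the poles at the end.

## 4 Going beyond one loop: Δ_CKM

### 4.1 Muon decay

Let $U_f$ be the SM value of $F_fF_l+\mathcal B_f-1$. In terms that already contain a WC, the relation $\mathcal G_l=4/v^2$ gives

$$v_0^2=v^2(1-\Pi_t-\Pi_H-\Pi_V+U_l).\tag{15}$$

The quartic gauge vertex and two insertions of the first term of (9) give

$$\frac{v^2}8\Pi_V=\eta\int\Big[\frac{(d-1)(D_W+D_{33})}{2g_2^2}-\frac{2k^2D_WD_{33}}{g_2^4}\Big].$$

With $\beta=s^2b_W+c^2b_{WZ}$, Eqs. (10), (11) and (14) yield

$$16\pi^2\Pi_V=\tfrac34g_2^2(4-3b_W+b_Z+4\beta),\qquad16\pi^2U_l=\tfrac34g_2^2\big[4+(1+s^2)b_Z+3\beta\big].\tag{16}$$

The value of $\Pi_H$ will not be needed. The top term follows from Eqs. (4.3) and (4.8) of [12], which uses the same gauge and vacuum. In terms of the running $y_t$ and $m_t$, with $L_t=\ln(m_t^2/\mu^2)$,

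$$\Pi_t=\frac{y_t^2}{16\pi^2}\Big[\frac32-3L_t+\frac{\alpha_s}{4\pi}\Big(12L_t^2-8L_t+13-\frac{4\pi^2}3\Big)\Big].\tag{17}$$

### 4.2 Beta decay

We factor $(1+\xi_f)(1+\xi_l)$ out of (13) and use $M_W^2d_W/k^2=1/k^2-d_W$. Four groups of terms distinguish $\mathcal G_q$ from $\mathcal G_l$. All terms containing $\delta_S$ are placed in the last group.

**Triplet vertex operators.** The term $\Pi_H$ cancels between (10) and (15). The coefficient of $v^2(C_{Hq_3}-C_{Hl_3})$ in $\ln(\mathcal G_q/\mathcal G_l)$ is

$$\begin{aligned}&1-\Pi_t+U_l-\Pi_V+\eta\int\Big[g_2^2d_Wd_Z+\frac{D_{3B}+g_2^2d_Z+2\epsilon g_2^2(d_W+d_Z)}{k^2}\Big]\\&\qquad=1-\Pi_t+\frac{3g_2^2}{32\pi^2}(R_W+R_Z),\end{aligned}\tag{18}$$

where we used $s^2b_{WZ}=b_Z-c^2b_W$.

**Hypercharge box.** The $\Omega$ term of (11) contributes $\mathcal Y_f$ to $\ln\mathcal G_f$. With $\kappa_q=\kappa$ and $\kappa_l=0$,

$$16\pi^2\mathcal Y_f=6e^2Y_fY_lR_W^f-6(1-3\kappa_f)\,g_Z^2z_fz_l\,\frac{M_W^2L}{M_Z^2-M_W^2}.$$

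In the SM the right-hand side equals $6e^2Y_fY_lR_Z^f$. Under the shifts (3), both $C_\mu$ and $C_M$ cancel, leaving

$$16\pi^2\delta\mathcal Y_f=-3(1-3\kappa_f)\,g_2^2v^2L\,\big(Y_lC_{Hf_1}+Y_fC_{Hl_1}-Y_fY_lC_{HD}\big).\tag{19}$$

**Contact terms.** These contribute $K_f(1-U_f)$ to $\ln\mathcal G_f$. Apart from $\delta_S$ terms, $U_l-U_f=\mathcal Y_l-\mathcal Y_f$ and $16\pi^2\mathcal V_f=\frac34g_2^2(1+c^2)$. Eqs. (12) and (15) then give

$$-v^2C_3^f\Big[1+\frac{\frac32g_2^2(R_W+R_Z)-6g_1^2Y_fY_lR_Z^f}{16\pi^2}\Big]+\frac{3g_2^2}{32\pi^2}\,v^2C_1^fR_W^f.\tag{20}$$

The closed top loop adds $-v^2C_{lq_3}\Pi_t$ to $\ln(\mathcal G_q/\mathcal G_l)$.

**Terms containing $\delta_S$.** Inverting the neutral kinetic matrix gives

$$D_{33}+g_2^2\sigma D_{3B}=g_2^2(1-\bar c^2M_Z^2d_Z)/k^2.$$

With this identity, the $\delta_S$ terms of (10)–(12) contribute $\eta\int\delta_S\,\mathcal S$ to $\ln\mathcal G_q$, where

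$$\begin{aligned}\mathcal S={}&-g_2^2\bar c^2M_Z^2\frac{d_Wd_Z}{k^2}+2\epsilon\frac{D_W+D_{33}}{k^2}+2g_2^2\xi_q\Big[d_Wd_Z-(1-2\epsilon)\frac{d_W+d_Z}{k^2}\Big]\\&+g_2^2(\xi_q+\xi_l-v^2C_{lq_3})M_W^2\frac{d_Wd_Z}{k^2}+2g_2^2v^2C_{HG}\,d_Wd_h.\end{aligned}$$

Using (14) and $j_Z-j_{WZ}=c^2L/s^2$, we find

$$16\pi^2\eta\int\delta_S\,\mathcal S=-\frac32\kappa\Big\{\Theta+g_2^2v^2\Big[(4-2j_W)C_{Hq_3}-\frac{c^2L}{s^2}C_t+2j_{Wh}C_{HG}\Big]\Big\},\tag{21}$$

where

$$\Theta=2g_2^2-e^2-\frac{g_2^2\,\bar c^2L}{1-M_W^2/M_Z^2}.$$

The shifts (3) change $\Theta$ by

$$\frac{\delta\Theta}{g_2^2v^2}=\frac{1+s^2}{s^2}C_M-2C_\mu+\frac{L}{2s^2}\Big[(1+c^2)\Big(C_\mu-\frac{C_M}{s^2}\Big)-\frac{c^2}2C_{HD}\Big].$$

### 4.3 The two-loop result

We add (18)–(21) and drop the poles, so that from now on $R_X=\frac{11}6-L_X$ and $N_X=3L_X-\frac{59}{12}$. For $\overline{\rm MS}$ WCs at the scale $\mu$ in the scheme (5),

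$$\boxed{\ \Delta_{CKM}=2v^2\Big[C_\Delta-\Pi_tC_t+\frac1{16\pi^2}\Big(X_1+\frac{\alpha_s}{3\pi}X_2\Big)\Big]\ }\tag{22}$$

The combinations of WCs are defined in (2), $\Pi_t$ is given in (17), and

$$\begin{aligned}X_1={}&\tfrac32g_2^2(R_W+R_Z)C_\Delta-\tfrac12g_1^2R_Z(C_{lq_3}+3C_{ll})+\tfrac32g_2^2R_W(C_{lq_1}-C_{ll}-2C_{ll_1})\\&+\tfrac12g_2^2L\,(3C_{Hq_1}-7C_{Hl_1}-2C_{HD}),\end{aligned}\tag{23}$$

$$X_2=\tfrac32g_2^2N_WC_{lq_1}-\tfrac12g_1^2N_ZC_{lq_3}-\tfrac32g_2^2L\,(3C_{Hq_1}-C_{Hl_1}-\tfrac12C_{HD})-\tfrac32g_2^2\Sigma,\tag{24}$$

$$\begin{aligned}\Sigma={}&\big(\tfrac76+2L_W\big)C_{Hq_3}+\big(\tfrac{17}6-2L_{Wh}\big)C_{HG}+\frac{1+s^2}{s^2}C_M-2C_\mu\\&+\frac L{2s^2}\Big[(1+c^2)\Big(C_\mu-\frac{C_M}{s^2}\Big)-\frac{c^2}2C_{HD}-2c^2C_t\Big].\end{aligned}\tag{25}$$

Eleven of the 27 WCs appear. Table 2 evaluates their coefficients at the reference point of [12]: $\mu=173.1$ GeV, $g_2=0.6477$, $g_1=0.3585$, $g_s=1.1636$, $y_t=0.9348$, $\lambda=0.1260$ and $v_0=246.6$ GeV.

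| WC | Tree | One loop ($10^{-3}$) | Two loops ($10^{-5}$) |
|---|---|---|---|
| $C_{Hq_3}$ | 1 | 15.6 | 8.1 |
| $C_{Hl_3}$ | −1 | −15.6 | 13.6 |
| $C_{ll}$ | 1 | 8.6 | −6.5 |
| $C_{lq_3}$ | −1 | −37.4 | 3.4 |
| $C_{lq_1}$ | 0 | 13.5 | −43.5 |
| $C_{ll_1}$ | 0 | −26.9 | 0 |
| $C_{Hq_1}$ | 0 | 1.07 | −3.7 |
| $C_{Hl_1}$ | 0 | −2.49 | 1.2 |
| $C_{HD}$ | 0 | −0.71 | 4.8 |
| $C_{HWB}$ | 0 | 0 | 7.1 |
| $C_{HG}$ | 0 | 0 | −13.3 |

*Table 2: Coefficients of the WCs in $\Delta_{CKM}/(2v^2)$.*

### 4.4 The blind directions

The tree-level EWPO are unchanged on the plane [2,16]

$$C_{Hf_1}=\tfrac12Y_fC_{HD},\qquad C_{Hq_3}=C_{Hl_3}=\tilde C\equiv-\frac csC_{HWB}-\frac{c^2}{4s^2}C_{HD}.$$

The first relation also applies to the right-handed fermions, and all other WCs vanish.

On this plane $C_\Delta$, $C_t$, $C_M$ and $X_1$ are zero. Thus $\Delta_{CKM}$ vanishes on it through one loop, including finite terms. At $\mathcal O(\alpha\alpha_s)$ only $\Sigma$ survives:

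$$\Delta_{CKM}=-\frac{\alpha_sg_2^2v^2}{16\pi^3}\Big\{\Big[2L_W-\frac{17}6+\frac{1+c^2}{s^2}L\Big]\tilde C-\frac{c^2L}{4s^2}C_{HD}\Big\}.\tag{26}$$

At the reference point this is $2.2\times10^{-5}\,\tilde C+1.2\times10^{-6}\,C_{HD}$, for WCs in TeV$^{-2}$. The sensitivity is far too weak to replace $WW$ production data.

### 4.5 Checks

**The SM limit.** Adding the SM values of $\mathcal Y_q-\mathcal Y_l$ and of (21) gives

$$\ln\frac{\mathcal G_q}{\mathcal G_l}=\frac\alpha{4\pi}\Big\{2L_Z-\frac{11}3+\frac{\alpha_s}{4\pi}\Big[\frac{95}{18}-2L_Z-\frac4{s^2}+\frac{2c^2}{s^4}L\Big]\Big\}.$$

Eq. (20) of [10] quotes this coefficient after removing a renormalisation-group factor. Their anomalous dimension gives $\frac3{46}\big(\frac{464}{23}+\frac{97}{27}\big)=\frac{14759}{9522}$ for the $\mathcal O(\alpha\alpha_s)$ part of that factor with five flavours. The difference $\frac{95}{18}-\frac{14759}{9522}=\frac{1972}{529}$ is exactly their constant. The other three two-loop terms also agree.

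**One-loop running.** Scale independence of (22) requires

$$16\pi^2\mu\frac{dC_\Delta}{d\mu}=6y_t^2C_t-6g_2^2C_\Delta+g_1^2(C_{lq_3}+3C_{ll})-3g_2^2(C_{lq_1}-C_{ll}-2C_{ll_1}),$$

in agreement with [17]. We do not reproduce the one-loop formula of [6]. That formula has scale-dependent coefficients for $C_{HD}$, $C_{HWB}$ and $C_{Hq_1}$, none of which mixes into $C_\Delta$ at this order.

**Two-loop running.** The logarithms in $X_2$ require the additional gauge terms

$$16\pi^2\mu\frac{dC_\Delta}{d\mu}\supset\kappa\big[9g_2^2C_{lq_1}-3g_1^2C_{lq_3}-6g_2^2C_{Hq_3}+6g_2^2C_{HG}\big].$$

The last term equals the $SU(2)_L$ part of the two-loop mixing of $C_{HG}$ into $C_{Hq_3}$ in Eq. (2.18) of [9]. We have not compared the other three terms with [8].

**Field redefinition.** On the blind plane, $\mathcal A_f^a$ and $\mathcal A_f^0/Y_f$ do not depend on $f$ and can be used as the gauge fields. The propagators and fermion couplings then take their SM form, and only the cubic vertex in (9) changes. This gives directly

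$$\delta\mathcal S=-v^2d_W\Big[\tilde C\,(2D_{33}-D_{3B})+\frac{c^2}{4s^2}C_{HD}D_{3B}\Big].$$

In the normalisation of the braces in (21), $d_WD_{33}$ integrates to $g_2^2(j_W-c^2L/s^2)$ and $d_WD_{3B}$ integrates to $g_2^2L$. This reproduces (26), including its rational term.

## 5 Fitting procedure

For a direct comparison we keep the data of [6]: their EWPO-only fits and $\Delta_{\rm exp}\pm\sigma_\Delta=-0.0015\pm0.0007$. Those fits treat the EWPO at tree level. They also include the CDF value of $M_W$, which the later CMS measurement [18] does not support.

Let $C^0$ and $\mathsf M$ be the EWPO best fit and covariance. Write (22) as $\Delta_{CKM}=a\cdot C$, with $a$ taken from Table 2. Completing the square in the combined $\chi^2$ gives

$$C=C^0+\frac{\Delta_{\rm exp}-a\cdot C^0}{S}\,\mathsf Ma,\qquad\mathsf M'=\mathsf M-\frac{\mathsf Maa^T\mathsf M}{S},\qquad\Delta\chi^2=\frac{(\Delta_{\rm exp}-a\cdot C^0)^2}{S},\tag{27}$$

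where $S=\sigma_\Delta^2+a^T\mathsf Ma$. No numerical minimisation is needed. The published correlations are rounded, so the last digits below are approximate.

### 5.1 Subsets of WCs

| WCs | $10^3\Delta_{CKM}$ predicted by EWPO | $\Delta\chi^2$ | $\Delta\chi^2$, sign reversed | $\Delta\chi^2$ in [6] |
|---|---|---|---|---|
| $C_{HD},C_{HWB},C_{Hl_3},C_{ll}$ | −1.9 ± 1.6 | **0.05** | 3.9 | 3.89 |
| $C_{He},C_{Hl_1},C_{Hl_3}$ (vectorlike leptons) | +2.3 ± 0.5 | **19.7** | 0.8 | 0.79 |
| Eight WCs | −9.8 ± 4.0 | **4.2** | 7.7 | 7.64 |

*Table 3: Increase of the minimum $\chi^2$ when $\Delta_{CKM}$ is added.*

In all three cases the values of [6] are recovered by replacing $\Delta_{\rm exp}$ with $-\Delta_{\rm exp}$. Their combined best-fit points also have $C_\Delta>0$, whereas the measured deficit requires $C_\Delta<0$. We infer that $\Delta_{CKM}$ entered those fits with the opposite sign.

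This changes two conclusions. The four WCs that enter $M_W$ accommodate $\Delta_{CKM}$ at almost no cost, with $\chi^2\simeq11.1$. The vectorlike-lepton scenario has $\chi^2\simeq40$ rather than 21.3, close to the SM value of 44.7. Both changes are due to the sign, not to the loop terms. A conflict of this kind for $C_{Hl_3}$ alone was noted in [2].

### 5.2 The 8 parameter fit

| WC | EWPO + $\Delta_{CKM}$ | Sign reversed | Ref. [6] |
|---|---|---|---|
| $C_{Hd}$ | −0.28 ± 0.15 | −0.213 | −0.2125 |
| $C_{He}$ | −0.015 ± 0.008 | −0.017 | −0.0166 |
| $C_{Hl_1}$ | −0.011 ± 0.010 | −0.014 | −0.0136 |
| $C_{Hl_3}$ | −0.028 ± 0.015 | −0.023 | −0.0238 |
| $C_{Hq_1}$ | −0.018 ± 0.031 | −0.029 | −0.0291 |
| $C_{Hq_3}$ | −0.043 ± 0.014 | −0.023 | −0.0221 |
| $C_{Hu}$ | −0.056 ± 0.084 | −0.119 | −0.1206 |
| $C_{ll}$ | 0.001 ± 0.026 | 0.009 | 0.0076 |

*Table 4: Best-fit WCs in TeV$^{-2}$.*

The largest change relative to the uncertainty is in $C_{Hq_3}$, which moves by about $1.5\sigma$. Its new value agrees with the tree-level result $-0.041\pm0.015$ of [2], obtained from a different EWPO likelihood.

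## 6 Summary and conclusions

We have derived $\Delta_{CKM}$ through $\mathcal O(\alpha\alpha_s)$ for every CP-even, $U(3)^5$-symmetric dimension-6 operator with at most two quark fields. Eqs. (22)–(25) retain the full dependence on $M_W$, $M_Z$, $M_h$ and $m_t$ and can be inserted directly into a fit. The calculation reproduces the SM two-loop matching, the one-loop SMEFT running and a known two-loop mixing, and it passes a field-redefinition test.

The coefficients $C_{HWB}$ and $C_{HG}$, and the two blind directions of the EWPO, first affect $\Delta_{CKM}$ at two loops. At the reference scale, the $\mathcal O(\alpha\alpha_s)$ shift of $\Delta_{CKM}$ is below $6\times10^{-5}$ for any single WC of size 1 TeV$^{-2}$. This order is therefore well below the present experimental error.

We have not treated four-quark operators or the purely electroweak two-loop terms. The latter may be as large as the corrections found here. A combined fit at the accuracy of (22) would also require the EWPO at the same order.

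## Appendix: the quark-line functions

Set $k^2=1$, take the indices $\mu,\nu$ transverse to $k$, and use Feynman gauge for the gluon. Let $G_{ab}=\int_l\,(l^2)^{-a}\,[(l+k)^2]^{-b}$ and $G=G_{11}$. The standard Gamma-function formula gives

$$G_{21}=-(d-3)G,\qquad G_{31}=\tfrac12(d-3)(d-4)G,\qquad G_{22}=(d-3)(d-6)G.$$

With $k^2$ restored, $16\pi^2G=(\mu^2/k^2)^\epsilon\,[1/\epsilon+2+\mathcal O(\epsilon)]$.

Put $t=l^2$ and $r=(d-3)/(d-1)$. Terms that remove a denominator completely are scaleless. In the two-current diagrams we may therefore replace $l\cdot k\to-(1+t)/2$ and $l_\perp^2\to-(1-t)^2/4$.

After averaging over $l_\perp$, each diagram is its tree structure times $g_s^2C_F\int_l\mathcal N/(l+k)^2$. The gluon indices give a factor $2-d$ around one Dirac matrix and $6-d$ around $\Gamma$.

| Diagram | $\mathcal N$ | Integral divided by $G$ |
|---|---|---|
| Self-energy | $(2-d)/(2t)$ | $-(d-2)/2$ |
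| Each of two vertices | $(2-d)[1-t^2+r(1-t)^2]/(4t^2)$ | $(d-2)(d-3)/2$ |
| Box, symmetric | $(2-d)\{(1+t)[1-t^2+r(1-t)^2]-2t(1-t)\}/(4t^3)$ | $-(d-2)(d^2-6d+10)/4$ |
| Box, antisymmetric | $(6-d)[t(1-t)+r(1-t)^2]/(2t^3)$ | $-(d-2)(d-5)(d-6)/4$ |

The sums are

$$\delta_S=-\tfrac14(d-2)(d-4)(d-6)\,g_s^2C_FG,\qquad\delta_A=-\tfrac14(d-2)(d-4)(d-11)\,g_s^2C_FG.$$

Expanding in $\epsilon$ gives (8).

The operator $\mathcal O_{HG}$ multiplies the gluon kinetic term by $1-\chi$, with $\chi=4vC_{HG}h$. Let $\chi$ carry momentum $k$, and set $p=l-k$ and $u=l\cdot p$. The gluon propagator acquires the term

$$\chi\,\frac{u\,\delta_{\alpha\beta}-p_\alpha l_\beta}{l^2p^2}.$$

When the weak current sits between the two gluon vertices, the integrand multiplying $\chi g_s^2C_F\gamma_\mu$ is

$$\frac1{l^4p^4}\Big[(d-3)u^2-\frac{2(d-2)}{d-1}\,u\,l_\perp^2+r\,l_\perp^2\Big],$$

where $u=(l^2+p^2-1)/2$ and $l_\perp^2=l^2p^2-u^2$. It integrates to $\frac14(d-4)(d^2-6d+10)G$.

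Each of the two diagrams with the current outside has the integrand

$$\frac{(d-2)(1-t^2)+2t(1-t)}{4t^2p^2},$$

which integrates to $-\frac14(d-1)(d-4)G$. The three diagrams sum to $\frac14(d-2)(d-4)(d-6)G$. The transverse vertex is therefore multiplied by $1-\chi\,\delta_S$, as used in section 3.2.

## References

[1] V. Cirigliano, J. Jenkins, M. González-Alonso, arXiv:0908.1754.

[2] V. Cirigliano, W. Dekens, J. de Vries, E. Mereghetti, T. Tong, arXiv:2204.08440.

[3] V. Cirigliano, W. Dekens, J. de Vries, E. Mereghetti, T. Tong, arXiv:2311.00021.

[4] L. Gialidi, E. Hammou, K. Laurent, V. Plakkot, J. Rojo, J. de Vries, arXiv:2609.31834.

[5] W. Dekens, P. Stoffer, arXiv:1908.05295.

[6] M. T. Arun, K. Deka, T. Srivastava, arXiv:2301.09273.

[7] M. Dawid, V. Cirigliano, W. Dekens, arXiv:2402.06723.

[8] L. Born, J. Fuentes-Martín, A. E. Thomsen, arXiv:2601.19974.

[9] U. Haisch, B. A. Stefanek, arXiv:2608.10064.

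[10] M. Gorbahn, F. Moretti, S. Jäger, arXiv:2510.27648.

[11] A. Sirlin, Rev. Mod. Phys. 50 (1978) 573.

[12] S. P. Martin, D. G. Robertson, arXiv:1907.02500.

[13] B. Grzadkowski, M. Iskrzyński, M. Misiak, J. Rosiek, arXiv:1008.4884.

[14] A. J. Buras, P. H. Weisz, Nucl. Phys. B 333 (1990) 66.

[15] W. A. Bardeen, A. J. Buras, D. W. Duke, T. Muta, Phys. Rev. D 18 (1978) 3998.

[16] I. Brivio, M. Trott, arXiv:1701.06424.

[17] E. E. Jenkins, A. V. Manohar, M. Trott, arXiv:1310.4838; R. Alonso, E. E. Jenkins, A. V. Manohar, M. Trott, arXiv:1312.2014.

[18] CMS Collaboration, arXiv:2412.13872.
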